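\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mod}{\mathrm{Mod}}

\title[Elliptic Hartree two-solitons]{A short proof of finite-time stability for elliptic two-solitons of the Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

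\begin{abstract}
We show that two ground states of the three-dimensional gravitational Hartree equation, placed on a Kepler ellipse of size $r_0$, follow it in $H^1$ for times of order $r_0^2$. This gives a short proof of a theorem of Wu and removes the need to prepare the initial data. An almost conserved modification of the $L^2$ norm takes the place of high-order approximate solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the gravitational Hartree equation
\begin{equation}\label{hartree}
 iu_t+\Delta u-\phi_{|u|^2}u=0,\qquad \phi_\rho=-\frac1{4\pi|x|}*\rho,\qquad (t,x)\in\R\times\R^3 .
\end{equation}
Each $u_0\in H^1$ generates a unique solution $u\in C(\R,H^1)\cap C^1(\R,H^{-1})$, which conserves the mass and the Hamiltonian
\[
 \cH(u)=\frac12\int|\nabla u|^2+\frac14\int\phi_{|u|^2}|u|^2;
\]
see \cite{Caz}. The \emph{ground state} $Q$ is the unique positive radial $H^1$ solution of
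\begin{equation}\label{ground}
 \Delta Q-\phi_{Q^2}Q=Q
\end{equation}
\cite{Lieb}. It is smooth, and it decays exponentially together with its derivatives. Translations, Galilean boosts, dilations and phase rotations turn $e^{it}Q$ into an eight-parameter family of \emph{solitons}.

Since $\phi_{Q^2}$ has a Coulomb tail, two distant solitons attract each other like point masses. With indices read modulo $2$, their centers obey, to leading order,
\begin{equation}\label{kepler}
 \dot\alpha_j=2\beta_j,\qquad
 \dot\beta_j=-\frac{\|Q\|_{L^2}^2}{4\pi\lambda_{j+1}}\frac{\alpha_j-\alpha_{j+1}}{|\alpha_j-\alpha_{j+1}|^3},\qquad j=1,2,
\end{equation}
where the scales $\lambda_1,\lambda_2>0$ are constant. As in \cite{KMR,Wu}, solutions of \eqref{kepler} are always normalized by $\lambda_1\alpha_2+\lambda_2\alpha_1=0$. A solution is \emph{elliptic} when its conserved energy
\[
 E_0=|\beta_2-\beta_1|^2-\frac{\|Q\|_{L^2}^2}{4\pi}\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\Big)\frac1{|\alpha_2-\alpha_1|}
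\]
is negative.

Newtonian motion of Hartree solitons was derived in a point-particle limit by Fr\"ohlich, Tsai and Yau \cite{FTY}. Krieger, Martel and Rapha\"el \cite{KMR} constructed two-soliton solutions of \eqref{hartree} with hyperbolic trajectories and, for equal masses, parabolic ones. Wu \cite{WuMulti} extended the construction to any number of solitons. In these constructions the interaction dies out as $t\to\infty$, which does not happen on an ellipse. The elliptic case was recently treated by Wu \cite{Wu}, who proved stability for a time $\nu r_0^2$ on ellipses of size $r_0$. That is about $r_0^{1/2}$ revolutions. His proof rests on an approximate solution whose order is proportional to $r_0$.

\medskip
\noindent\textbf{The main result:}

\smallskip
We prove the following quantitative form of Wu's theorem.

\begin{thm}\label{main}
Let $C_e,\nu,\lambda_1^0,\lambda_2^0>0$. There are $C,\bar r_0>0$ such that the following holds for all $r_0>\bar r_0$. Let $(\alpha_j^0,\beta_j^0,\lambda_j^0)_{j=1,2}$ be an elliptic solution of \eqref{kepler} with
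\begin{equation}\label{size}
 r_0\le|\alpha_2^0(t)-\alpha_1^0(t)|\le C_er_0,\qquad\forall t\ge0,
\end{equation}
let $\gamma_1^0,\gamma_2^0$ solve
\begin{equation}\label{phase}
 \dot\gamma_j^0=\frac1{(\lambda_j^0)^2}-|\beta_j^0|^2-\dot\beta_j^0\cdot\alpha_j^0+\frac{\|Q\|_{L^2}^2}{4\pi\lambda_{j+1}^0}\frac1{|\alpha_2^0-\alpha_1^0|},
\end{equation}
and set
\[
 R^0(t,x)=\sum_{j=1}^2\frac1{(\lambda_j^0)^2}Q\Big(\frac{x-\alpha_j^0(t)}{\lambda_j^0}\Big)e^{i\gamma_j^0(t)+i\beta_j^0(t)\cdot x}.
\]
If $\|u_0-R^0(0)\|_{H^1}\le r_0^{-5/2}$, then the solution of \eqref{hartree} with $u(0)=u_0$ satisfies
\[
 \|u(t)-R^0(t)\|_{H^1}\le Cr_0^{-1/2},\qquad\forall\, 0\le t\le\nu r_0^2 .
\]
\end{thm}

\begin{cor}[{\cite[Theorem 1]{Wu}}]\label{wu}
Let $\delta,C_e,\lambda_1^0,\lambda_2^0>0$. One can choose $\nu,\bar r_0>0$, and then $\kappa>0$ for each $r_0>\bar r_0$, so that the following holds. For every $R^0$ as above there is $R_0\in H^1$ with $\|R_0-R^0(0)\|_{H^1}\lesssim_{\lambda_1^0,\lambda_2^0}r_0^{-3}$ such that
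\[
 \|u_0-R_0\|_{H^1}<\kappa\quad\Longrightarrow\quad\sup_{0\le t\le\nu r_0^2}\|u(t)-R^0(t)\|_{H^1}<\delta .
\]
\end{cor}

\begin{proof}
Take $\nu=1$, $R_0=R^0(0)$, $\kappa=r_0^{-5/2}$, and enlarge $\bar r_0$ until $C\bar r_0^{-1/2}<\delta$.
\end{proof}

\begin{rmk}
In Theorem \ref{main} the initial profile is the plain sum of two solitons, the radius $\kappa$ is a power of $r_0$, and $\nu$ is arbitrary. The argument of \cite{Wu} uses a corrected profile, an exponentially small $\kappa$ and a small $\nu$. It also shows along the way that those solutions stay exponentially close to a refined ansatz. We neither use nor reprove that intermediate statement.
\end{rmk}

Let us explain where the simplification comes from. The usual way to control the remainder $\eps$, as in \cite{MMT,KMR,WuMulti,Wu}, is to add localized masses and momenta to the Hamiltonian. The two solitons call for different multipliers, which are glued by a cutoff of width $r_0$. The resulting functional may grow at rate $r_0^{-1}$, hence by a factor $e^{C\nu r_0}$ over the whole time interval. This is why \cite{Wu} needs an exponentially accurate ansatz.

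We work at the level of $L^2$ instead. The linearized flow around one soliton conserves a positive quadratic form $\|\eps\|_{L^2}^2+(K\eps,\eps)$, in which $K$ is smoothing and exponentially localized. The main term $\|\eps\|_{L^2}^2$ is the same for both solitons, so there is nothing to glue: we add one copy of $K$ at each center. The growth rate drops to $r_0^{-2}$, and Gr\"onwall's inequality loses only a constant. The $H^1$ bound follows at the very end from the conservation of $\cH$.

The proof has four parts. Section \ref{sec:lin} constructs $K$. Section \ref{sec:mod} derives the equations for the remainder and the parameters. Section \ref{sec:ode} compares the parameters with the Kepler orbit. Section \ref{sec:err} contains the Gr\"onwall argument.

Several ingredients are borrowed. The conserved form is the classical counterpart of Bogoliubov's quasi-particle number \cite{Bog}; see \cite{NNS,Der} for the general theory. Its localization is proved by the method of Combes and Thomas \cite{CT}. The modulation scheme goes back to Weinstein \cite{Wei}, and correctors like the one in Section \ref{sec:err} appear in \cite{HZ,KMR}. From \cite{Wu} we take the phase law \eqref{phase}, the use of spherical harmonics to exclude corrections to the force, and the classical argument for Lemma \ref{lem:kepler}. No result of \cite{Wu} is assumed. What appears to be new is the use of the quasi-particle number as a multisoliton functional that needs no cutoff.

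\section{Linearized operators and a conserved quadratic form}\label{sec:lin}

We write $\|\cdot\|$ for the $L^2$ norm and $(f,h)=\Re\int f\bar h$, also for duality pairings. Operators are real-linear, and adjoints refer to this product; in particular $i^*=-i$. Hardy's inequality, combined with the Cauchy--Schwarz and Minkowski inequalities respectively, gives
\begin{equation}\label{hardy}
 \|\phi_{fh}\|_{L^\infty}\lesssim\|f\|\,\|\nabla h\|,\qquad
 \|\phi_\rho\,h\|\lesssim\|\rho\|_{L^1}\|\nabla h\| .
\end{equation}

The linearization of \eqref{hartree} at $e^{it}Q$ is $i\partial_tw=\cL w$, where
\[
 \cL w=L_-w+2\phi_{Q\Re w}Q,\qquad L_-=-\Delta+1+\phi_{Q^2}.
\]
Let $\Lambda=2+y\cdot\nabla$. Denote by $Z_1,\dots,Z_8$ the functions $Q$, $y_lQ$, $i\Lambda Q$, $i\partial_lQ$ $(l=1,2,3)$, and by $\cZ$ their real span. From \eqref{ground},
\[
 \cL(iQ)=\cL(\partial_lQ)=0,\qquad\cL(iy_lQ)=-2i\partial_lQ,\qquad\cL(\Lambda Q)=-2Q .
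\]
Moreover $(Q,\Lambda Q)=\frac12\|Q\|^2$ and $(y_lQ,\partial_mQ)=-\frac12\delta_{lm}\|Q\|^2$. Together with parity, these identities show that
\begin{equation}\label{algebra}
 \cL(i\cZ)\subset\cZ,\qquad\text{and the matrix }\big((Z_m,iZ_n)\big)_{m,n}\text{ is invertible}.
\end{equation}
We use the standard coercivity estimate that follows from the nondegeneracy of $Q$.

\begin{lem}[{\cite[Theorem 4 and the remarks after it]{Len}}]\label{lem:coer}
If $w\in H^1$ and $w\perp\cZ$, then $(\cL w,w)\gtrsim\|w\|_{H^1}^2$.
\end{lem}

Fix a large constant $A$ and put
\[
 L=\cL+A\sum_{n=1}^8(\,\cdot\,,Z_n)Z_n,\qquad L_0=L_-+Q^2,\qquad W=L-L_0 .
\]
Then $Lw=\cL w$ when $w\perp\cZ$, and
\begin{equation}\label{positive}
 (Lf,f)\sim(L_0f,f)\sim\|f\|_{H^1}^2,\qquad\forall f\in H^1 .
\end{equation}
For $L$, split $f$ along $\cZ\oplus\cZ^\perp$ and use Lemma \ref{lem:coer}. For $L_0$, note that $L_-\ge0$ because $L_-Q=0$ and $Q>0$. Thus $L_0$ has no eigenvalue in $(-\infty,0]$, while its essential spectrum is $[1,\infty)$. Unlike $L$, the operator $L_0$ is complex-linear.

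Fix $a>0$ so small that $(L_0f,f)\ge2a^2\|f\|_{H^1}^2$ and $|\nabla^mQ|\lesssim e^{-3a|y|}$ for $m\le2$. Let $X$ be the space with norm $\|f\|_X=\|e^{a|y|}f\|_{H^1}$, and let $X'\supset H^{-1}$ be its dual. The operators $\nabla$, $\Lambda$ and multiplication by a polynomial are bounded from $X$ to $L^2$, and by duality from $L^2$ to $X'$. Also $\|f\|_{X'}\le\|e^{-a|y|}f\|$. By \eqref{hardy},
\begin{equation}\label{Wloc}
 \|e^{a|y|}Wf\|\lesssim\|f\| .
\end{equation}

The next lemma is the key to the proof.

\begin{lem}\label{lem:K}
There is a bounded symmetric operator $G=I+K$ on $L^2$ such that
\begin{enumerate}
\item $\|Kf\|_X\lesssim\|f\|$;
\item $(Gf,f)\gtrsim\|f\|^2$;
\item $(Gf,iLf)=0$ for all $f\in H^1$.
\end{enumerate}
In addition, $\|L^{-1}f\|_X\lesssim\|e^{a|y|}f\|$.
\end{lem}

\begin{proof}
For $s\in\R$, let $\Gamma_s=(L+is)^{-1}$ and $\Gamma_s^0=(L_0+is)^{-1}$. Since $(isf,f)=0$, these exist by \eqref{positive} and the Lax--Milgram theorem, and they are bounded from $L^2$ to $H^1$ uniformly in $s$. We have $\Gamma_s^*=\Gamma_{-s}$ and
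\begin{equation}\label{resolvent}
 \Gamma_s=\Gamma_s^0-\Gamma_s^0W\Gamma_s .
\end{equation}
The spectral theorem gives $\|\Gamma_s^0f\|\lesssim\langle s\rangle^{-1}\|f\|$, and then \eqref{resolvent} gives $\|\Gamma_sf\|\lesssim\langle s\rangle^{-1}\|f\|$. Next, we claim that
\begin{equation}\label{CT}
 \|\Gamma_s^0h\|_X\lesssim\langle s\rangle^{-1/2}\|e^{a|y|}h\| .
\end{equation}
Let $f=\Gamma_s^0h$ and $\omega=e^{a\min(|y|,n)}$, so that $|\nabla\omega|\le a\omega$. Pairing $(L_0+is)f=h$ with $\omega^2f$ and with $i\omega^2f$ yields
\[
 (L_0(\omega f),\omega f)-\|f\nabla\omega\|^2=(\omega h,\omega f),\qquad
 s\|\omega f\|^2+2(\omega\nabla f,if\nabla\omega)=(\omega h,i\omega f).
\]
By the choice of $a$, it follows that $\|\omega f\|_{H^1}^2+|s|\,\|\omega f\|^2\lesssim\|\omega h\|\,\|\omega f\|$. Hence $\|\omega f\|\lesssim\langle s\rangle^{-1}\|\omega h\|$ and $\|\omega f\|_{H^1}\lesssim\langle s\rangle^{-1/2}\|\omega h\|$. Letting $n\to\infty$ proves \eqref{CT}. The bound on $L^{-1}$ follows from \eqref{Wloc}, \eqref{resolvent} and \eqref{CT} with $s=0$.

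Now define
\[
 Kf=\frac1\pi\int_\R i\,\Gamma_s^0W\Gamma_s(if)\,\dd s .
\]
The integrand is $O(\langle s\rangle^{-3/2}\|f\|)$ in $X$, which proves (1). By the spectral theorem, $\Gamma_s^0+\Gamma_{-s}^0=2L_0(L_0^2+s^2)^{-1}$ has weak integral $\pi I$ over $s>0$. Therefore \eqref{resolvent} gives
\begin{equation}\label{Gformula}
 (Gf,h)=\frac1\pi\int_0^\infty\big((\Gamma_s+\Gamma_{-s})(if),ih\big)\,\dd s ,
\end{equation}
and $G$ is symmetric.

For (2), we use \eqref{positive} and the identity $\Gamma_s^0=(I+\Gamma_s^0W)\Gamma_s$ to get, for $h\in L^2$,
\[
 (\Gamma_s^0h,h)=(L_0\Gamma_s^0h,\Gamma_s^0h)\lesssim\|\Gamma_s^0h\|_{H^1}^2\lesssim\|\Gamma_sh\|_{H^1}^2\lesssim(L\Gamma_sh,\Gamma_sh)=(\Gamma_sh,h).
\]
Taking $h=if$ and integrating over $s\in\R$, we find $\|f\|^2\lesssim(Gf,f)$.

For (3), let $f\in H^2$. Since $L\Gamma_s=I-is\Gamma_s$,
\[
 (\Gamma_s(if),Lf)=(if,f)-s\,(i\Gamma_s(if),f)=s\,(\Gamma_s(if),if).
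\]
This is odd in $s$, because $\Gamma_s^*=\Gamma_{-s}$. So the integrand in \eqref{Gformula} vanishes for $h=iLf$. By (1), $G$ is bounded on $H^1$, and (3) extends to $H^1$ by density.
\end{proof}

\section{Modulated two-solitons}\label{sec:mod}

From now on $u$ and $R^0$ are as in Theorem \ref{main}, and $r=r_0$ is large. Implicit constants and $c>0$ depend only on $C_e,\nu,\lambda_1^0,\lambda_2^0$. We write $k=j+1$ for the index of the other soliton.

For parameters $g=(g_1,g_2)$ with $g_j=(\alpha_j,\beta_j,\lambda_j,\theta_j)$, set
\[
 (g_jf)(x)=\frac1{\lambda_j^2}f\Big(\frac{x-\alpha_j}{\lambda_j}\Big)e^{i\theta_j+i\beta_j\cdot(x-\alpha_j)},\qquad R_j=g_jQ,\qquad R_g=R_1+R_2 .
\]
Note that $(g_jf,g_jh)=\lambda_j^{-1}(f,h)$. With $\theta_j^0=\gamma_j^0+\beta_j^0\cdot\alpha_j^0$ we have $R^0=R_{g^0}$. The condition $E_0<0$, the normalization of the center of mass and \eqref{size} give $|\beta_j^0|\lesssim r^{-1/2}$.

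We decompose $u=R_g+\eps$ and let $w_j=g_j^{-1}\eps$. Thus $w_j$ is the whole remainder, seen in the frame of the $j$-th soliton. We will impose, for $j=1,2$,
\begin{gather}
 w_j\perp\cZ,\label{orth}\\
 \|\eps\|\le r^{-2},\qquad
 |\alpha_j-\alpha_j^0|+r^{3/2}|\beta_j-\beta_j^0|+|\lambda_j-\lambda_j^0|+|\theta_j-\theta_j^0|\le r^{-1/4}.\label{boot}
\end{gather}
Under \eqref{boot} we have $r/2\le|\alpha_2-\alpha_1|\lesssim r$, $|\beta_j|\lesssim r^{-1/2}$, $\lambda_j\sim1$ and $\|w_j\|\sim\|\eps\|$.

\begin{lem}\label{lem:IFT}
There is $g(0)$ for which \eqref{orth} holds at $t=0$ and
\begin{equation}\label{initial}
 |g(0)-g^0(0)|+\|\eps(0)\|\lesssim r^{-5/2}.
\end{equation}
If $g(t_0)$ satisfies \eqref{orth} and \eqref{boot} at a time $t_0\ge0$, then near $(t_0,g(t_0))$ the solutions of \eqref{orth} form a $C^1$ curve $t\mapsto g(t)$.
\end{lem}

\begin{proof}
Condition \eqref{orth} says that $F(u,g):=\big((u-R_g,g_jZ_n)\big)_{j,n}\in\R^{16}$ vanishes. The derivatives of $R_j$ in $\alpha_j,\beta_j,\lambda_j,\theta_j$ are the images under $g_j$ of
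\[
 -\lambda_j^{-1}\nabla Q-i\beta_jQ,\qquad i\lambda_jyQ,\qquad-\lambda_j^{-1}\Lambda Q,\qquad iQ,
\]
and these form a basis of $i\cZ$. By \eqref{algebra}, $D_gF$ is therefore a block diagonal matrix with uniformly bounded inverse, plus $O(\|\eps\|+e^{-cr})$. The second derivatives of $F$ in $g$ are uniformly bounded, and $|F(u_0,g^0(0))|\lesssim r^{-5/2}$. The inverse function theorem gives the first claim. The map $(t,g)\mapsto F(u(t),g)$ is $C^1$ because $u\in C^1(\R,H^{-1})$, so the implicit function theorem gives the second.
\end{proof}

\begin{defn}
A \emph{controlled decomposition} is a $C^1$ curve $g$, defined on an interval $[0,t_*)$ with $t_*\le\nu r^2$, which starts from the point $g(0)$ of Lemma \ref{lem:IFT} and satisfies \eqref{orth} and \eqref{boot}.
\end{defn}

Fix such a curve. Then $w_j\in C([0,t_*),H^1)\cap C^1([0,t_*),X')$, since $\partial_tw_j$ is $g_j^{-1}\partial_t\eps$ plus a combination of $w_j$, $yw_j$, $\nabla w_j$ and $\Lambda w_j$. Introduce the point-mass potential of the other soliton, and its tidal part:
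\[
 U_j(x)=-\frac{\|Q\|^2}{4\pi\lambda_k|x-\alpha_k|},\qquad
 P_j(y)=\sum_{m=2}^3\frac{\lambda_j^{m+2}}{m!}D^mU_j(\alpha_j)[y,\dots,y].
\]
As $U_j$ is harmonic near $\alpha_j$, the polynomial $P_j$ is a sum of homogeneous harmonic polynomials of degrees $2$ and $3$. Its coefficients are $O(r^{-3})$. Each element of $i\cZ$ is a sum of radial functions times polynomials of degree at most $1$, so
\begin{equation}\label{tidalorth}
 P_jQ\perp i\cZ .
\end{equation}
The deviation of the parameters from \eqref{kepler} and \eqref{phase} is recorded by the operator
\begin{align*}
 M_j={}&i\frac{\dot\lambda_j}{\lambda_j}\Lambda+i\frac{\dot\alpha_j-2\beta_j}{\lambda_j}\cdot\nabla+\lambda_j\big(\dot\beta_j+\nabla U_j(\alpha_j)\big)\cdot y\\
 &+\big(\dot\theta_j-\beta_j\cdot\dot\alpha_j+|\beta_j|^2-\lambda_j^{-2}+U_j(\alpha_j)\big).
\end{align*}
Its eight real coefficients are the coordinates of $M_jQ$ in the basis $(Z_n)$, and they all vanish for $g=g^0$. Let $\Mod(t)$ be the sum of their absolute values over $j=1,2$. Finally, put
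\[
 \eta(t)=r^{-2}\|\eps(t)\|+r^{-9/2}.
\]
By \eqref{boot}, $\|\eps\|^2\le\eta\le2r^{-4}$.

\begin{lem}\label{lem:pot}
With $x=\alpha_j+\lambda_jy$, we have
\[
 \phi_{|u|^2}(x)=\lambda_j^{-2}\big(\phi_{Q^2}+2\phi_{Q\Re w_j}+P_j\big)(y)+U_j(\alpha_j)+\lambda_jy\cdot\nabla U_j(\alpha_j)+\Theta_j(y),
\]
where $\Theta_j$ is real-valued and $\|\Theta_jf\|\lesssim\eta\|f\|_X$.
\end{lem}

\begin{proof}
Write
\[
 |u|^2=|R_j|^2+2\Re(\overline{R_j}\eps)+|R_k|^2+\sigma+\rho,\qquad
 \sigma=2\Re(\overline{R_k}\eps),\quad\rho=|\eps|^2+2\Re(R_1\overline{R_2}).
\]
The first two densities produce $\lambda_j^{-2}(\phi_{Q^2}+2\phi_{Q\Re w_j})$. So $\Theta_j=(\phi_{|R_k|^2}-\widetilde U_j)+\phi_\sigma+\phi_\rho$, where $\widetilde U_j$ is the cubic Taylor polynomial of $U_j$ at $\alpha_j$. Let $B$ be the ball $|x-\alpha_j|\le r/4$. Outside $B$ we have $|y|\gtrsim r$.

On $B$, Newton's theorem gives $\phi_{|R_k|^2}=U_j+O(e^{-cr})$, and $|U_j-\widetilde U_j|\lesssim r^{-5}|y|^4$. Outside $B$ we use $|\phi_{|R_k|^2}|+|\widetilde U_j|\lesssim\langle y\rangle^3$. Hence $|\phi_{|R_k|^2}-\widetilde U_j|\lesssim r^{-5}\langle y\rangle^8$ everywhere.

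By \eqref{orth}, $\int\sigma=0$. Two applications of the triangle inequality give
\[
 \Big|\frac1{|x-z|}-\frac1{|x-\alpha_k|}\Big|\le\frac1{|x-\alpha_k|^2}\Big(|z-\alpha_k|+\frac{|z-\alpha_k|^2}{|x-z|}\Big).
\]
Integrating against $|\sigma(z)|$ and using \eqref{hardy}, we obtain $|\phi_\sigma|\lesssim r^{-2}\|\eps\|$ on $B$. Also $\|\phi_\sigma\|_{L^\infty}\lesssim\|\eps\|$ by \eqref{hardy}. Hence $|\phi_\sigma|\lesssim r^{-2}\|\eps\|\langle y\rangle^2$ everywhere.

Lastly, $\|\rho\|_{L^1}\lesssim\|\eps\|^2+e^{-cr}\lesssim\eta$, so the second inequality in \eqref{hardy} handles $\phi_\rho$.
\end{proof}

\begin{prop}\label{prop:eq}
Every controlled decomposition satisfies
\begin{gather}
 \Mod\lesssim\eta,\label{modest}\\
 \big\|\partial_tw_j+i\lambda_j^{-2}(\cL w_j+P_jQ)\big\|_{X'}\lesssim\eta,\label{weq}\\
 \frac12\frac{\dd}{\dd t}\|\eps\|^2=-\sum_{j=1}^2\lambda_j^{-3}\big(w_j,i(\cL w_j+P_jQ)\big)+O(\eta\|\eps\|).\label{masseq}
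\end{gather}
\end{prop}

\begin{proof}
Let $\mathcal D=i\partial_t+\Delta-\phi_{|u|^2}$. The chain rule and Lemma \ref{lem:pot} give
\begin{equation}\label{frame}
 \mathcal D(g_jf)=g_j\Big[i\partial_tf-\lambda_j^{-2}\big(L_-+2\phi_{Q\Re w_j}+P_j\big)f-\Theta_jf-M_jf\Big].
\end{equation}
Since $\mathcal Du=0$ and $L_-Q=0$, taking $f=Q$ shows that
\begin{equation}\label{epseq}
 \mathcal D\eps=\Psi_1+\Psi_2,\qquad
 \Psi_j=g_j\Big[\lambda_j^{-2}\big(2\phi_{Q\Re w_j}+P_j\big)Q+\Theta_jQ+M_jQ\Big].
\end{equation}
Taking $f=w_j$ in \eqref{frame}, we then find
\begin{equation}\label{wfull}
 i\partial_tw_j=\lambda_j^{-2}(\cL w_j+P_jQ)+M_jQ+E_j,
\end{equation}
where
\[
 E_j=\Theta_j(Q+w_j)+\lambda_j^{-2}\big(2\phi_{Q\Re w_j}+P_j\big)w_j+M_jw_j+g_j^{-1}\Psi_k .
\]

We estimate these four terms in $X'$. The first is $O(\eta)$, by Lemma \ref{lem:pot} and duality. The second is $O(\|\eps\|^2+r^{-3}\|\eps\|)$ by \eqref{hardy}, and the third is $O(\Mod\,\|\eps\|)$. For the fourth, \eqref{epseq} and $e^{a|y|}Q\in X$ give $\|e^{a|y|}g_k^{-1}\Psi_k\|\lesssim1+\Mod$. As the centers are at least $r/2$ apart, it follows that $\|e^{-a|y|}g_j^{-1}\Psi_k\|\lesssim e^{-cr}(1+\Mod)$. Altogether,
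\[
 \|E_j\|_{X'}\lesssim\eta+r^{-2}\Mod .
\]

Pair \eqref{wfull} with $iZ_n\in X$. The terms $i\partial_tw_j$, $\cL w_j$ and $P_jQ$ drop out, by \eqref{orth}, \eqref{algebra} and \eqref{tidalorth}. What remains is $(M_jQ,iZ_n)=-(E_j,iZ_n)$. The matrix in \eqref{algebra} is invertible, so $\Mod\lesssim\eta+r^{-2}\Mod$. This proves \eqref{modest}, and \eqref{weq} follows from \eqref{wfull}.

The potential in $\mathcal D$ is real, so \eqref{epseq} gives $\frac12\frac{\dd}{\dd t}\|\eps\|^2=-\sum_j(\eps,i\Psi_j)$. Since $\|\Theta_jQ+M_jQ\|\lesssim\eta$ and $(w_j,iL_-w_j)=0$, this is \eqref{masseq}.
\end{proof}

\section{Stability of the center dynamics}\label{sec:ode}

In this section we show that small modulation errors keep $g$ close to $g^0$. We rescale by
\[
 \tau=r^{-3/2}t,\qquad Y=\big(r^{-1}\alpha_1,\;r^{-1}\alpha_2,\;r^{1/2}\beta_1,\;r^{1/2}\beta_2\big),
\]
and define $Y^0$ in the same way. This scaling preserves \eqref{kepler}. We write that system, with scales $\lambda_j^0$, as $Y'=V(Y)$. Along its solution $Y^0$ the distance between the bodies lies in $[1,C_e]$.

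\begin{lem}\label{lem:kepler}
The propagator of $z'=DV(Y^0)z$ from time $\tau_1$ to time $\tau_2\ge\tau_1\ge0$ has norm $O(1+\tau_2-\tau_1)$.
\end{lem}

\begin{proof}
A fixed linear change of variables splits the system into the free motion of the center of mass, for which the bound is clear, and the Kepler problem for the relative position and velocity $\zeta\in\R^6$. Consider the open set of data with negative energy and nonzero angular momentum. There the Kepler flow $\Phi_\tau(\zeta)$ is smooth and periodic, and by Kepler's third law its period $p(\zeta)>0$ is smooth. The data whose orbits stay at a distance between $1$ and $C_e$ from the origin form a compact invariant subset $\mathcal K$.

For a fixed integer $n\ge0$, differentiate the identity $\Phi_\tau(\zeta)=\Phi_{\tau-np(\zeta)}(\zeta)$ in $\zeta$:
\[
 D\Phi_\tau(\zeta)=(D\Phi_s)(\zeta)-n\,(\partial_s\Phi_s)(\zeta)\otimes Dp(\zeta),\qquad s=\tau-np(\zeta).
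\]
Choosing $n$ with $0\le s<p(\zeta)$, we get $|D\Phi_\tau(\zeta)|\lesssim1+\tau$ for $\zeta\in\mathcal K$ and $\tau\ge0$. The relative part of the propagator is $D\Phi_{\tau_2-\tau_1}$ evaluated at a point of $\mathcal K$.
\end{proof}

\begin{prop}\label{prop:ode}
If a controlled decomposition satisfies $\Mod\lesssim r^{-9/2}$ on $[0,t_*)$, then on this interval
\[
 |\lambda_j-\lambda_j^0|\lesssim r^{-5/2},\qquad
 |\alpha_j-\alpha_j^0|+r^{3/2}|\beta_j-\beta_j^0|+|\theta_j-\theta_j^0|\lesssim r^{-1/2}.
\]
\end{prop}

\begin{proof}
The bound on $\lambda_j$ follows from \eqref{initial} by integrating $|\dot\lambda_j|\lesssim r^{-9/2}$. Consequently
\[
 Y'=V(Y)+O\Big(r^2\Mod+\sum_j|\lambda_j-\lambda_j^0|\Big)=V(Y)+O(r^{-5/2}).
\]
Let $z=Y-Y^0$. By \eqref{boot}, $|z|^2\lesssim r^{-5/2}$, so $z'=DV(Y^0)z+O(r^{-5/2})$. By \eqref{initial}, $|z(0)|\lesssim r^{-2}$. Since $\tau\le\nu r^{1/2}$, Duhamel's formula and Lemma \ref{lem:kepler} give
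\[
 |z(\tau)|\lesssim(1+\tau)r^{-2}+(1+\tau)^2r^{-5/2}\lesssim r^{-3/2}.
\]
This is the claim for $\alpha_j$ and $\beta_j$. Finally, $\dot\theta_j=\lambda_j^{-2}+|\beta_j|^2-U_j(\alpha_j)+O(\Mod)$, and $g^0$ satisfies the same equation without error. Thus
\[
 |\dot\theta_j-\dot\theta_j^0|\lesssim\Mod+\sum_{l=1}^2\big(|\lambda_l-\lambda_l^0|+r^{-1/2}|\beta_l-\beta_l^0|+r^{-2}|\alpha_l-\alpha_l^0|\big)\lesssim r^{-5/2},
\]
and one more integration completes the proof.
\end{proof}

\section{Error estimates}\label{sec:err}

We first reduce Theorem \ref{main} to an $L^2$ estimate.

\begin{prop}\label{prop:L2}
Every controlled decomposition satisfies $\|\eps(t)\|\lesssim r^{-5/2}$ on $[0,t_*)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{prop:L2}]
By Lemma \ref{lem:IFT} there is a maximal controlled decomposition, defined on some $[0,t_*)$ with $t_*>0$. Proposition \ref{prop:L2} and \eqref{modest} give $\Mod\lesssim r^{-9/2}$, so Proposition \ref{prop:ode} applies. For large $r$, these estimates improve both bounds in \eqref{boot} by a factor $2$. As $\dot g$ is bounded, $g$ has a limit at $t_*$. If $t_*<\nu r^2$, Lemma \ref{lem:IFT} would extend the decomposition beyond $t_*$. Hence $t_*=\nu r^2$, and on $[0,\nu r^2]$ we have
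\[
 \|\eps\|\lesssim r^{-5/2},\qquad\|R_g-R^0\|_{H^1}\lesssim|g-g^0|\lesssim r^{-1/2}.
\]

It remains to bound $\nabla\eps$. The terms $|\beta_j|^2$ and the interaction energy of the solitons are $O(r^{-1})$. So $\cH(R_g)=(\lambda_1^{-3}+\lambda_2^{-3})\cH(Q)+O(r^{-1})$, and likewise for $R^0(0)$. Since $\cH(u(t))=\cH(u_0)=\cH(R^0(0))+O(r^{-5/2})$ and $|\lambda_j-\lambda_j^0|\lesssim r^{-5/2}$, we get $\cH(u)-\cH(R_g)=O(r^{-1})$. On the other hand,
\[
 \cH(u)-\cH(R_g)=\frac12\|\nabla\eps\|^2-(\Delta R_g,\eps)+\frac14\int\phi_{|u|^2+|R_g|^2}\big(|u|^2-|R_g|^2\big).
\]
By \eqref{hardy}, the last two terms are $O\big((1+\|\nabla\eps\|)\|\eps\|\big)$. We conclude that $\|\nabla\eps\|\lesssim r^{-1/2}$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]\leavevmode

\smallskip
\noindent\textbf{Step 1:} The functional.

Let $T_j=L^{-1}(P_jQ)$. Because $w_j\perp\cZ$,
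\begin{equation}\label{shift}
 \cL w_j+P_jQ=L(w_j+T_j).
\end{equation}
By \eqref{modest}, $|\dot\alpha_j|\lesssim r^{-1/2}$ and $|\dot\lambda_j|\lesssim r^{-4}$. The coefficients of $\partial_tP_j$ are therefore $O(r^{-4}r^{-1/2}+r^{-3}r^{-4})$, and Lemma \ref{lem:K} gives
\begin{equation}\label{Test}
 \|GT_j\|_X\lesssim r^{-3},\qquad\|G\partial_tT_j\|_X\lesssim r^{-9/2}.
\end{equation}
Define
\[
 \cG=r^{-5}+\|\eps\|^2+\sum_{j=1}^2\lambda_j^{-1}\Big[(Kw_j,w_j)+2(GT_j,w_j)\Big].
\]

\smallskip
\noindent\textbf{Step 2:} We show that $\cG\sim\|\eps\|^2+r^{-5}$.

Let $\Omega_j$ be the half-space of points closer to $\alpha_j$ than to $\alpha_k$, and let $v_j=g_j^{-1}(\mathbf 1_{\Omega_j}\eps)$. Then $\|\eps\|^2=\sum_j\lambda_j^{-1}\|v_j\|^2$. The function $w_j-v_j$ is supported in $|y|\ge cr$, so Lemma \ref{lem:K}(1) gives
\[
 (Kw_j,w_j)-(Kv_j,v_j)=\big(K(w_j+v_j),w_j-v_j\big)=O(e^{-cr}\|\eps\|^2).
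\]
Together with \eqref{Test}, this yields
\[
 \cG=r^{-5}+\sum_{j=1}^2\lambda_j^{-1}(Gv_j,v_j)+O\big(e^{-cr}\|\eps\|^2+r^{-3}\|\eps\|\big).
\]
The sum is comparable to $\|\eps\|^2$ by Lemma \ref{lem:K}(2). The error is $O\big(r^{-1/2}(\|\eps\|^2+r^{-5})\big)$, and the claim follows.

\smallskip
\noindent\textbf{Step 3:} We show that $|\dot\cG|\lesssim r^{-2}\cG$.

The operator $K$ is symmetric and maps $L^2$ to $X$, and $w_j$ is continuous in $L^2$ and $C^1$ in $X'$. So we may differentiate:
\[
 \frac12\frac{\dd}{\dd t}\Big[(Kw_j,w_j)+2(GT_j,w_j)\Big]=(Kw_j+GT_j,\partial_tw_j)+(G\partial_tT_j,w_j).
\]
Since $\|Kw_j+GT_j\|_X\lesssim\|\eps\|+r^{-3}$, by \eqref{weq}, \eqref{shift} and \eqref{Test} the right-hand side equals
\[
 -\lambda_j^{-2}\big(Kw_j+GT_j,\,iL(w_j+T_j)\big)+O\big(\eta(\|\eps\|+r^{-3})\big).
\]
Differentiating the factors $\lambda_j^{-1}$ in $\cG$ gives a smaller error, as $|\dot\lambda_j|\lesssim\eta$. We now add \eqref{masseq} and use $w_j+Kw_j+GT_j=G(w_j+T_j)$:
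\[
 \frac12\dot\cG=-\sum_{j=1}^2\lambda_j^{-3}\big(G(w_j+T_j),\,iL(w_j+T_j)\big)+O\big(\eta(\|\eps\|+r^{-3})\big).
\]
The sum vanishes by Lemma \ref{lem:K}(3). Recalling that $\eta=r^{-2}(\|\eps\|+r^{-5/2})$, we obtain
\[
 |\dot\cG|\lesssim r^{-2}\big(\|\eps\|+r^{-5/2}\big)^2\lesssim r^{-2}\cG .
\]

\smallskip
By \eqref{initial}, $\cG(0)\lesssim r^{-5}$. Since $t\le\nu r^2$, Gr\"onwall's inequality gives $\|\eps(t)\|^2\lesssim\cG(t)\lesssim r^{-5}$.
\end{proof}

\end{document}
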